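\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ain}{\mathcal{A}_{\mathrm{in}}}
\newcommand{\Aout}{\mathcal{A}_{\mathrm{out}}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\QED}{\mbox{}\hfill$\Box$}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\begin{document}

\title{A viscous point vortex in a half-plane, without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
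\maketitle

\begin{abstract}
Dalibard and Gallay proved that the Navier--Stokes equations in a half-plane
with a no-slip wall are well posed when the initial vorticity is a point vortex
of arbitrary circulation. We give a short and self-contained proof of their
theorem. The existing proofs depend on a spectral analysis of the linearization
at the Lamb--Oseen vortex. We replace that analysis by one energy inequality
with a Gaussian weight. This is possible because, outside a disk of radius
$R\sqrt t$, the velocity of the vortex is a small drift in the critical norm,
whereas inside that disk the Gaussian weight is bounded. No compactness argument
is used, and the dependence of the constants on the circulation is explicit.
\end{abstract}

\section{Introduction and main result}\label{sec1}

A concentrated vortex released near a rigid wall creates a boundary layer, which
in turn sets the vortex in motion. The basic model for this interaction is the
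two-dimensional Navier--Stokes system in a half-plane, with a Dirac mass as
initial vorticity. Such data are critical for the scaling of the equations, so
shortening the time interval does not make the nonlinearity small. In the whole
plane, perturbative arguments give uniqueness only if the atoms of the initial
measure are small \cite{GMO,Kato}. That restriction was lifted by Gallay and
Wayne \cite{GW} and by Gallagher and Gallay \cite{GG}. In the half-plane, the
case of small atoms is due to Abe \cite{Abe}.

A vortex of arbitrary circulation near a wall was first treated by Dalibard and
Gallay \cite{DG}, who solve a coupled system for a vortex part and a boundary
layer part. Wang, Yue, and Zhang \cite{WYZ} gave another construction, which
uses analytic norms near the wall. Very recently, Tan, Wang, and Wu \cite{TWW}
obtained existence and uniqueness for all finite measures. When specialized to
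one vortex, their argument is the most direct one we know: it involves a single
integral equation, and reduces the problem to inverting one linear operator in
the whole plane.

All three proofs control the large circulation through long-time bounds on the
linearized semigroup at the Lamb--Oseen vortex, in self-similar variables. Such
bounds are established in $L^1$ in \cite[Section~3]{DG}. In \cite{WYZ,TWW} they
are used in polynomially weighted spaces, where they go back to
\cite[Section~4]{GW}. In both settings they come from spectral theory. One
bounds the essential spectrum by a compactness argument, shows by an ODE
analysis that the remaining eigenfunctions have Gaussian decay, and finally
locates the eigenvalues by an integration by parts with a Gaussian weight.

The purpose of this paper is to show that the integration by parts alone is
enough. We prove the main theorem of \cite{DG} in full, including the estimates
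it requires on the Stokes kernel. Beyond elementary analysis, we only use the
Hardy--Littlewood--Sobolev inequality \eqref{HLS} and the Gaussian Poincar\'e
inequality \eqref{Poincare}.

\subsection{Setting of the problem}\label{ss:setting}

We follow the formulation of \cite{DG}. The fluid occupies
$\R^2_+ = \R\times(0,\infty)$, and units are chosen so that the viscosity is $1$
and the vortex starts at $z = (0,1)$. Its circulation is an arbitrary number
$\alpha\in\R$. With $x^\perp = (-x_2,x_1)$ and $x^* = (x_1,-x_2)$, the vorticity
equation reads
\begin{equation}\label{vort}
  \partial_t\omega + \div(u\,\omega) \,=\, \Delta\omega\,, \qquad
  u \,=\, \BS_+[\omega] \,:=\, \frac{1}{2\pi}\int_{\R^2_+}\biggl(
  \frac{(x-y)^\perp}{|x-y|^2} - \frac{(x-y^*)^\perp}{|x-y^*|^2}\biggr)
  \omega(y)\dd y\,.
\end{equation}
We denote the heat kernels on $\R$ and $\R^2$, and the Poisson kernel, by
\[
  g_t(b) \,=\, \frac{e^{-b^2/(4t)}}{\sqrt{4\pi t}}\,, \qquad
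  G_t(x) \,=\, g_t(x_1)\,g_t(x_2)\,, \qquad
  P_a(b) \,=\, \frac{1}{\pi}\,\frac{a}{a^2+b^2}\,.
\]
The tangential velocity at the point $(b,0)$ of the wall is
$\gamma[\omega](b) = \int_{\R^2_+}P_{y_2}(b-y_1)\,\omega(y)\dd y$. The no-slip
condition therefore says that $\omega(t)$ lies in the kernel $L^1_\perp$ of the
bounded operator $\gamma : L^1(\R^2_+)\to L^1(\R)$. The initial condition
$\omega(t)\weakto\alpha\delta_z$ means that
$\int\omega(t)\phi\dd x\to\alpha\phi(z)$ as $t\to0$ for all $\phi$ in
$C_0(\R^2_+)$, the space of continuous functions vanishing on the wall and at
infinity.

Functions on $\R^2_+$ are always {\em extended by zero} to $\R^2$, and
$\|\cdot\|_p$ is the norm of $L^p(\R^2)$. The constants implied by $\lesssim$
depend only on the Lebesgue exponents involved.

\subsection{The Stokes semigroup}\label{ss:Stokes}

In terms of the vorticity, the Stokes evolution has the integral kernel
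\begin{equation}\label{Kdef}
  K(x,y,t) \,=\, G_t(x-y) - G_t(x-y^*) + 2\int_0^{y_2} g_t'(x_2+\sigma)\,
  \bigl(g_t * P_{y_2-\sigma}\bigr)(x_1-y_1)\dd\sigma\,,
\end{equation}
for $x,y\in\R^2_+$ and $t>0$, see \cite{Ukai,Abe,DG}. We set $K=0$ if $x_2\le0$
or $y_2\le0$. Given a finite measure $\mu$ on $\R^2_+$ and an integrable vector
field $F$, one defines
\[
  S(t)\mu \,=\, \int_{\R^2_+}K(\cdot,y,t)\dd\mu(y)\,, \qquad
  S(t)\div F \,=\, -\int_{\R^2_+}\nabla_yK(\cdot,y,t)\cdot F(y)\dd y\,.
\]
The following facts are known \cite{Abe,DG}, and are reproved below.

\begin{prop}\label{prop:Stokes} {\rm (Linear theory)}\\
1) If $1\le p\le\infty$, and if $1\le r<p$ or $r=p=1$, then for all $t>0$
\begin{equation}\label{Sbounds}
  \|S(t)\mu\|_p \,\lesssim\, t^{-1+\frac1p}\,|\mu|(\R^2_+)\,, \qquad
  \|S(t)\div F\|_p \,\lesssim\, t^{-\frac12-\frac1r+\frac1p}\,\|F\|_r\,.
\end{equation}
2) For $f=\mu$ or $f=\div F$, the map $t\mapsto S(t)f$ is continuous from
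$(0,\infty)$ to $L^1\cap L^{4/3}$.\\
3) For the same $f$ and all $s,t>0$, one has $S(t)f\in L^1_\perp$ and
$S(t)S(s)f = S(t+s)f$.
\end{prop}

\subsection{Statement of the result}\label{ss:result}

\begin{df}\label{def:mild}
A mild solution of \eqref{vort} on $(0,T)$ is a function
$\omega\in C^0\bigl((0,T),L^1_\perp\cap L^{4/3}(\R^2_+)\bigr)$ such that, with
$u=\BS_+[\omega]$,
\begin{equation}\label{mild}
  \omega(t) \,=\, S(t-t_0)\omega(t_0) - \int_{t_0}^t S(t-s)\div\bigl(
  u(s)\omega(s)\bigr)\dd s\,, \qquad 0<t_0<t<T\,.
\end{equation}
\end{df}

Let $\bar\omega(x,t) = \alpha G_t(x-z)$ be the Lamb--Oseen vortex centered at $z$.

\begin{thm}\label{thm:main} {\rm (Dalibard and Gallay)}\\
For every $\alpha\in\R$ there exist $T_0>0$ and $\epsilon>0$ such that the
following holds for all $T\in(0,T_0]$.\\[1mm]
1) Equation \eqref{vort} has a mild solution $\omega$ on $(0,T)$ such that
$\omega(t)\weakto\alpha\delta_z$ and
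\begin{equation}\label{main1}
  \sup_{0<t<T}\|\omega(t)\|_1 \,<\, \infty\,, \qquad
  \sup_{0<t<T}t^{1/8}\,\|\omega(t)-\bar\omega(t)\|_{4/3} \,<\, \infty\,.
\end{equation}
2) It is the only mild solution on $(0,T)$ such that
$\omega(t)\weakto\alpha\delta_z$ and
\begin{equation}\label{main2}
  \limsup_{t\to0}\,t^{1/4}\,\|\omega(t)-\bar\omega(t)\|_{4/3} \,<\, \epsilon\,.
\end{equation}
3) For all $p\in[1,\infty]$ and $q\in(2,\infty]$, this solution and its velocity
satisfy
\begin{equation}\label{main3}
  \sup_{0<t<T}t^{1-1/p}\,\|\omega(t)\|_p \,<\, \infty\,, \qquad
  \sup_{0<t<T}t^{1/2-1/q}\,\|u(t)\|_q \,<\, \infty\,.
\end{equation}
\end{thm}

\begin{rem}\label{rem:main}
In \cite{DG}, uniqueness is stated among solutions for which $\|\omega(t)\|_1$
and $t^\beta\|\omega(t)-\bar\omega(t)\|_{4/3}$ are bounded for some $\beta<1/4$.
All such solutions satisfy \eqref{main2}. It is immaterial whether the norms are
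taken over $\R^2$ or $\R^2_+$, because $\bar\omega(t)$ is exponentially small
below the wall as $t\to0$. Our proof also gives
$\min(T_0,\epsilon)\ge e^{-C(1+\alpha^2)}$ for an absolute constant $C$. It is
shown in \cite{TWW}, by additional arguments, that condition \eqref{main2} can be
dropped; we do not reprove that extension.
\end{rem}

\subsection{Idea of the proof}\label{ss:idea}

Let $\BS[f] = \frac{x^\perp}{2\pi|x|^2}*f$ be the Biot--Savart law of the whole
plane. The velocity of the Lamb--Oseen vortex is
\begin{equation}\label{ubar}
  \bar u \,=\, \BS[\bar\omega] \,=\, \frac{\alpha}{2\pi}\,
  \frac{(x-z)^\perp}{|x-z|^2}\Bigl(1-e^{-|x-z|^2/(4t)}\Bigr)\,, \qquad
  |\bar u| \,\lesssim\, \frac{|\alpha|}{\sqrt t+|x-z|}\,.
\end{equation}
We introduce the linearized flux, the Duhamel operator of the heat equation in
$\R^2$, and their composition:
\begin{equation}\label{MDA}
  M\eta \,=\, \bar u\,\eta + \bar\omega\,\BS[\eta]\,, \qquad
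  (\cD F)(t) \,=\, \int_0^t e^{(t-s)\Delta}\div F(s)\dd s\,, \qquad
  \cA \,=\, \cD M\,.
\end{equation}
As in \cite{Kato}, we work with a scale invariant $L^{4/3}$ norm. Let $X=X_T$ be
the Banach space of measurable functions on $\R^2\times(0,T)$ such that
\[
  \|\eta\|_X \,:=\, \sup_{0<t<T}t^{1/4}\,\|\eta(t)\|_{4/3} \,<\, \infty\,.
\]
Suprema in time are essential suprema, and the same notation is used for vector
fields.

The perturbation $\eta=\omega-\bar\omega$ solves an equation of the form
$(I+\cA)\eta=\Psi(\eta)$, where $\Psi$ collects the quadratic term and all
effects of the wall. For small $T$, the map $\Psi$ and its Lipschitz constant
are small near the origin of $X$. This reduction is the one used in \cite{TWW},
and it relies on the gain in the kernel estimates away from the wall that was
exploited in \cite{DG}. The difficulty is to invert $I+\cA$, since the norm of
$\cA$ is of order $|\alpha|$ for every $T$.

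On the subspace $Y\subset X$ defined by the Gaussian weight $G_t(x-z)^{-1}$, the
inversion is easy: by a cancellation due to Gallay and Wayne \cite{GW}, the flux
$M$ drops out of the energy inequality. We cannot simply work in $Y$, which does
not contain the boundary layer. Nor does $\cA$ map $X$ into $Y$, because $\bar u$
decays slowly. The main point of this paper is that the part of $\cA$
responsible for this failure is {\em small}. Indeed,
$\sqrt t\,|\bar u|\lesssim|\alpha|/R$ in the region $|x-z|>R\sqrt t$. For large
$R$ we thus get
\[
  \cA \,=\, \Ain+\Aout\,, \qquad \Ain : X\to Y\,, \qquad
  \|\Aout\|\le\tfrac12 ~\text{ on both $X$ and $Y$}\,,
\]
and invertibility passes from $Y$ to $X$ by a Neumann series. Transferring an
estimate to a larger space through such a splitting is the enlargement principle
of Gualdani, Mischler, and Mouhot \cite{GMM}, which we apply to a Duhamel
operator rather than to a generator. The splitting is also close in spirit to
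the inner--outer gluing method, see for instance \cite{DPMW}.

\subsection{Outline}

Section~\ref{sec2} contains the bounds on the Stokes kernel. In
Section~\ref{sec3}, which is the new part of the argument, we invert $I+\cA$.
Existence and uniqueness are proved in Section~\ref{sec4}, and the bounds
\eqref{main3} in Section~\ref{sec5}. The algebraic properties of $S(t)$ are
checked in Appendix~\ref{appA}.

\section{The Stokes kernel and the Biot--Savart law}\label{sec2}

\subsection{Bounds on the boundary correction}

The effect of the wall is measured by the kernel
\[
  E(x,y,t) \,=\, K(x,y,t)-G_t(x-y)\,, \qquad x,y\in\R^2\,,\quad t>0\,,
\]
which obeys the scaling law $E(x,y,t)=t^{-1}E(x/\sqrt t,y/\sqrt t,1)$. The next
lemma is a version of the estimates in \cite[Section~2.1]{DG}.

\begin{lem}\label{lem:E}
For all $x\in\R^2$ and $y\in\R^2_+$,
\begin{equation}\label{Epoint}
  \frac{|E(x,y,1)|}{1+y_2} + |\nabla_yE(x,y,1)| \,\lesssim\,
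  \frac{e^{-|x_2|}}{(1+|x_1-y_1|+y_2)^2}\,.
\end{equation}
\end{lem}

\begin{proof}
Set $b=x_1-y_1$ and $V(a,b)=(g_1*P_a)(b)$. By \eqref{Kdef},
\[
  E(x,y,1) \,=\, -g_1(b)\,g_1(|x_2|+y_2) \,+\, 2\cdot\1_{\{x_2>0\}}\int_0^{y_2}
  g_1'(x_2+\sigma)\,V(y_2-\sigma,b)\dd\sigma\,.
\]
The first term is Gaussian and satisfies \eqref{Epoint}. For the second, Fourier
inversion gives
\[
  V(a,b) \,=\, \frac1\pi\,\Re\int_0^\infty e^{-k^2}e^{-k\zeta}\dd k\,, \qquad
  \zeta \,=\, a-ib\,, \quad a\ge0\,.
\]
If $\psi(k)=e^{-k^2}$ or $\psi(k)=ke^{-k^2}$, the integral
$\int_0^\infty\psi(k)e^{-k\zeta}\dd k$ is bounded, and two integrations by parts
show that it equals $\psi(0)/\zeta+O(|\zeta|^{-2})$. As
$\Re(1/\zeta)=a/|\zeta|^2$, it follows that
\[
  \frac{|V(a,b)|}{1+a} + |\nabla V(a,b)| \,\lesssim\, \frac{1}{(1+|b|+a)^2}\,.
\]
For $a=y_2-\sigma$, the right-hand side is at most
$(1+\sigma)^2(1+|b|+y_2)^{-2}$. Since
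$|g_1'(x_2+\sigma)|\lesssim e^{-x_2-\sigma}$, integration in $\sigma$ gives
\eqref{Epoint}. The only other contribution comes from differentiating the upper
limit of the integral; it equals $2g_1'(x_2+y_2)g_1(b)$ and is again Gaussian.
\end{proof}

We take $L^p$ norms in $x$ and rescale. With $y_2^+=\max(y_2,0)$ and
$1\le p\le\infty$, this yields
\begin{equation}\label{ELp}
  \|E(\cdot,y,t)\|_p \,\lesssim\, \frac{t^{-1+1/p}}{(1+y_2^+/\sqrt t)^{1-1/p}}\,,
  \qquad
  \|\nabla_yE(\cdot,y,t)\|_p \,\lesssim\, \frac{t^{-3/2+1/p}}{1+y_2^+/\sqrt t}\,.
\end{equation}
These bounds hold for $y_2<0$ as well, because there $E=-G_t(x-y)$.

\begin{proof}[Proof of Proposition~\ref{prop:Stokes}]
The first bound in \eqref{Sbounds}, and the second one for $r=1$, follow from
\eqref{ELp} and Minkowski's inequality. Lemma~\ref{lem:E} also implies
$|\nabla_yK(x,y,1)|\lesssim(1+|x-y|)^{-2}$. This majorant lies in $L^m(\R^2)$ for
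all $m>1$, so Young's inequality and scaling give the second bound whenever
$r<p$. Assertion 2) follows from Lemma~\ref{lem:E} by dominated convergence, and
3) is proved in Appendix~\ref{appA}.
\end{proof}

\subsection{The velocity field}

We use the Hardy--Littlewood--Sobolev inequality \cite[Chapter~V]{Stein} in the
form
\begin{equation}\label{HLS}
  \|\BS[f]\|_q \,\lesssim\, \|f\|_p\,, \qquad 1<p<2\,, \quad
  \frac1q \,=\, \frac1p-\frac12\,.
\end{equation}
In particular $\|\BS[f]\|_4\lesssim\|f\|_{4/3}$, so that
\begin{equation}\label{bilin}
  \bigl\|\eta(t)\,\BS[\eta'(t)]\bigr\|_1 \,\lesssim\, t^{-1/2}\,\|\eta\|_X\|\eta'\|_X\,,
  \qquad \eta,\eta'\in X\,.
\end{equation}
As observed in \cite{DG}, the no-slip condition removes the image term from
\eqref{vort}.

\begin{lem}\label{lem:BS}
If $f\in L^1_\perp\cap L^{4/3}$, then $\BS_+[f]=\BS[f]$ in $\R^2_+$.
\end{lem}

\begin{proof}
Fix $x\in\R^2_+$. The function $y\mapsto(x-y^*)^\perp/|x-y^*|^2$ is bounded and
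harmonic in the closed upper half-plane, hence it is the Poisson integral of its
boundary value $\psi$. By Fubini's theorem, its integral against $f$ equals
$\int_\R\psi\,\gamma[f]\dd b=0$.
\end{proof}

\section{Inverting the linearization at the Lamb--Oseen vortex}\label{sec3}

This section deals with the operator $\cA$ defined in \eqref{MDA}. The wall
plays no role here, so we translate the coordinates and assume that $z=0$.

\begin{prop}\label{prop:inverse}
For all $\alpha\in\R$ and $T>0$, the operator $I+\cA$ is an isomorphism of $X_T$.
The norm of its inverse is at most $e^{C(1+\alpha^2)}$, where $C$ is an absolute
constant.
\end{prop}

Let $Y$ be the Banach space of measurable functions on $\R^2\times(0,T)$ with
finite norm
\[
  \|\eta\|_Y \,=\, \sup_{0<t<T}|\eta(t)|_t\,, \qquad\text{where}\quad
  |f|_t^2 \,=\, \int_{\R^2}\frac{|f(x)|^2}{G_t(x)}\dd x\,.
\]
Since $\|G_t^{1/2}\|_4\lesssim t^{-1/4}$, H\"older's inequality gives
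$\|f\|_{4/3}\lesssim t^{-1/4}|f|_t$, hence $\|\eta\|_X\lesssim\|\eta\|_Y$. By
\eqref{ubar} and \eqref{HLS} we also have, at each time $t$,
\begin{equation}\label{MY}
  |Mf|_t \,\le\, \|\bar u(t)\|_\infty|f|_t + |\alpha|\,\|G_t^{1/2}\|_4\,\|\BS[f]\|_4
  \,\lesssim\, |\alpha|\,t^{-1/2}\,|f|_t\,.
\end{equation}
The proof of Proposition~\ref{prop:inverse} has three steps.

\medskip\noindent{\bf Step 1:} {\em An energy inequality for the heat equation.}

\begin{lem}\label{lem:energy}
Assume that $\sqrt t\,F\in Y$, and set $\varphi=\cD F$ and $h=\varphi/G_t$. Then,
for almost every $t\in(0,T)$,
\begin{equation}\label{energy}
  \sqrt t\,|\varphi(t)|_t^2 + \int_0^t\!\sqrt s\int_{\R^2}G_s|\nabla h|^2\dd x\dd s
  \,\le\, -2\int_0^t\!\sqrt s\int_{\R^2}F\cdot\nabla h\dd x\dd s\,,
\end{equation}
and all integrals converge absolutely.
\end{lem}

\begin{proof}
Suppose first that $F\in C_c^\infty(\R^2\times(0,T))$. Then $\varphi$ is a smooth
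solution of $\partial_t\varphi=\Delta\varphi+\div F$ that has zero mean and
vanishes for small $t$. Moreover $\varphi(t)$ and its derivatives are $O(G_t)$,
because those of $F(s)$ are $O(G_s)$ and $e^{(t-s)\Delta}G_s=G_t$. We may thus
integrate by parts:
\[
  \frac{\rm d}{{\rm d}t}\,|\varphi|_t^2 \,=\, \int\bigl(2h\,\partial_t\varphi
  - h^2\Delta G_t\bigr)\dd x \,=\, -2\int G_t|\nabla h|^2\dd x
  - 2\int F\cdot\nabla h\dd x\,.
\]
The Gaussian Poincar\'e inequality \cite[Section~4.1]{BGL} states that
\begin{equation}\label{Poincare}
  \int G_t\,h^2\dd x \,\le\, 2t\int G_t|\nabla h|^2\dd x \qquad\text{whenever}\quad
  \int G_t\,h\dd x \,=\, 0\,.
\end{equation}
Its left-hand side is $|\varphi|_t^2$. Hence
$\frac{\rm d}{{\rm d}t}\bigl(\sqrt t\,|\varphi|_t^2\bigr)\le
-\sqrt t\int\bigl(G_t|\nabla h|^2+2F\cdot\nabla h\bigr)\dd x$, and integrating in
time we get \eqref{energy}.

By the Cauchy--Schwarz inequality, the left-hand side of \eqref{energy} is then
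bounded by a multiple of $N(F)^2:=\int_0^T\sqrt s\,|F(s)|_s^2\dd s$. A general $F$
has $N(F)<\infty$, so it is the limit in the weighted $L^2$ norm $N$ of fields
$F_n\in C_c^\infty(\R^2\times(0,T))$. This convergence also holds in
$L^1(\R^2\times(0,T))$, a space on which $\cD$ is bounded, so $\cD F_n\to\cD F$.
The bound just obtained, applied to $F_n-F_m$, allows us to pass to the limit in
every term of \eqref{energy}.
\end{proof}

Inserting $-2F\cdot\nabla h\le|F|^2/G_s+G_s|\nabla h|^2$ into \eqref{energy}, we
find $\sqrt t\,|\varphi(t)|_t^2\le\int_0^t\sqrt s\,|F(s)|_s^2\dd s$. Therefore
\begin{equation}\label{DYY}
  \|\cD F\|_Y \,\le\, \sqrt2\,\|\sqrt t\,F\|_Y\,.
\end{equation}
In view of \eqref{MY}, the operator $\cA$ is bounded on $Y$.

\medskip\noindent{\bf Step 2:} {\em Inversion in the Gaussian space.}\\
The following identity is the skew-symmetry found by Gallay and Wayne \cite{GW}.

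\begin{lem}\label{lem:skew}
Fix $t>0$, let $h\in H^1(\R^2,G_t\dd x)$, and set $\varphi=G_th$. Then
$\int M\varphi\cdot\nabla h\dd x=0$.
\end{lem}

\begin{proof}
By \eqref{MY} and density, we can assume that $h\in C_c^\infty(\R^2)$. As
$\div(G_t\bar u)=0$, we have
$\int\varphi\,\bar u\cdot\nabla h\dd x=\frac12\int G_t\bar u\cdot\nabla(h^2)\dd x=0$.
As $\div\BS[\varphi]=0$ and $\nabla G_t=-xG_t/(2t)$, we also have
\[
  \int G_t\,\BS[\varphi]\cdot\nabla h\dd x \,=\, \frac1{2t}\int\varphi\;x\cdot
  \BS[\varphi]\dd x \,=\, -\frac1{4\pi t}\iint\frac{x\cdot y^\perp}{|x-y|^2}\,
  \varphi(x)\varphi(y)\dd x\dd y\,.
\]
The last integral converges absolutely, and it vanishes because exchanging $x$
and $y$ reverses the sign of $x\cdot y^\perp$.
\end{proof}

Let $\eta\in Y$, and set $\varphi=\cA\eta$ and $f=\eta+\varphi$. Then
$\varphi=\cD F$ with $F=M\eta=Mf-M\varphi$. By Lemma~\ref{lem:skew}, inequality
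\eqref{energy} remains true with $F$ replaced by $Mf$ in the right-hand side. The
argument leading to \eqref{DYY} then gives
$\|\varphi\|_Y\le\sqrt2\,\|\sqrt t\,Mf\|_Y\lesssim|\alpha|\,\|f\|_Y$, so that
\begin{equation}\label{apriori}
  \|\eta\|_Y \,\lesssim\, (1+|\alpha|)\,\|(I+\cA)\eta\|_Y\,, \qquad \eta\in Y\,.
\end{equation}
Since $\cA$ is linear in $\alpha$, the same bound holds for $I+\lambda\cA$,
uniformly in $\lambda\in[0,1]$. By a Neumann series, invertibility thus
propagates from $\lambda=0$ to $\lambda=1$ in steps of fixed length. Hence
$I+\cA$ is an isomorphism of $Y$.

\medskip\noindent{\bf Step 3:} {\em Removing the weight.}\\
Let $w_t(x)=e^{|x|^2/(8t)}$, so that $|f|_t=\sqrt{4\pi t}\,\|w_tf\|_2$. For
$0<s<t$ we have $w_t(x)\le w_{t-s}(x-y)\,w_s(y)$, because
$|x|^2/t\le|x-y|^2/(t-s)+|y|^2/s$. Moreover
$\|\nabla G_\tau\|_1\lesssim\tau^{-1/2}$ and
$\|w_\tau\nabla G_\tau\|_{4/3}\lesssim\tau^{-3/4}$. Young's inequality thus gives
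\[
  \|\cD F(t)\|_{4/3} \,\lesssim\, \int_0^t\frac{\|F(s)\|_{4/3}}{(t-s)^{1/2}}\dd s\,,
  \qquad
  \|w_t\,\cD F(t)\|_2 \,\lesssim\, \int_0^t\frac{\|w_sF(s)\|_{4/3}}{(t-s)^{3/4}}\dd s\,,
\]
and consequently
\begin{equation}\label{DXY}
  \|\cD F\|_X \,\lesssim\, \|\sqrt t\,F\|_X\,, \qquad
  \|\cD F\|_Y \,\lesssim\, \|\sqrt t\,w_tF\|_X\,.
\end{equation}

Given $R>0$, we now write $\cA=\Aout+\Ain$, where
\[
  \Aout\eta \,=\, \cD\bigl(\1_{\{|x|>R\sqrt t\}}\,\bar u\,\eta\bigr)\,, \qquad
  \Ain\eta \,=\, \cD\bigl(\1_{\{|x|\le R\sqrt t\}}\,\bar u\,\eta
  + \bar\omega\,\BS[\eta]\bigr)\,.
\]
In the outer region we have $\sqrt t\,|\bar u|\le|\alpha|/R$. By \eqref{DYY} and
the first bound in \eqref{DXY}, the norm of $\Aout$ is $\lesssim|\alpha|/R$ both
on $X$ and on $Y$. We take for $R$ a large absolute multiple of $1+|\alpha|$, so
that both norms are at most $1/2$. The Neumann series for $(I+\Aout)^{-1}$ then
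converges on both spaces.

In the inner region we have $w_t\le e^{R^2/8}$ and
$\sqrt t\,|\bar u|\lesssim|\alpha|$. In addition,
$\sqrt t\,\|w_t\bar\omega\,\BS[\eta]\|_{4/3}\le\sqrt t\,\|w_t\bar\omega\|_2\,
\|\BS[\eta]\|_4\lesssim|\alpha|\,\|\eta\|_{4/3}$. The second bound in \eqref{DXY}
therefore gives
\begin{equation}\label{Ain}
  \|\Ain\eta\|_Y \,\lesssim\, |\alpha|\,e^{R^2/8}\,\|\eta\|_X\,.
\end{equation}
In particular $\cA$ is bounded on $X$.

If $\eta\in X$ and $(I+\cA)\eta=0$, then $\eta=-(I+\Aout)^{-1}\Ain\eta$ belongs to
$Y$, so $\eta=0$ by \eqref{apriori}. Conversely, given $f\in X$, we solve
successively
\[
  (I+\Aout)\eta_0 \,=\, f \quad\text{in }X\,, \qquad
  (I+\cA)\eta_1 \,=\, -\Ain\eta_0 \quad\text{in }Y\,,
\]
the second equation being solvable by Step~2. Then $\eta=\eta_0+\eta_1$ satisfies
$(I+\cA)\eta=f$, and \eqref{apriori}, \eqref{Ain} show that
$\|\eta\|_X\lesssim(1+|\alpha|)^2e^{R^2/8}\|f\|_X$. This proves
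Proposition~\ref{prop:inverse}. \QED

\section{Existence and uniqueness}\label{sec4}

We return to $z=(0,1)$, and we assume from now on that $T\le1$.

\subsection{The integral equation}

Let $(\cS F)(t)=\int_0^tS(t-s)\div F(s)\dd s$ be the Duhamel operator of the
Stokes equation. By \eqref{Sbounds},
\begin{equation}\label{Sflux}
  t^{1-1/p}\,\|\cS F(t)\|_p \,\lesssim\, \sup_{0<s<t}\sqrt s\,\|F(s)\|_1\,,
  \qquad p\in\{1,4/3\}\,.
\end{equation}
If $\sqrt s\,\|F(s)\|_1$ is bounded, then $\cS F$ is continuous from $(0,T)$ to
$L^1_\perp\cap L^{4/3}$. Indeed, the integral over $(0,t-\delta)$ is continuous
by Proposition~\ref{prop:Stokes} and dominated convergence, and the remainder is
$O(\delta^{1/4})$ locally uniformly in $t$. We consider the equation
\begin{equation}\label{inteq}
  \omega(t) \,=\, \alpha S(t)\delta_z - \cS\bigl(\omega\,\BS[\omega]\bigr)(t)\,,
  \qquad 0<t<T\,.
\end{equation}

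\begin{lem}\label{lem:inteq}
Every solution $\omega\in X$ of \eqref{inteq} is a mild solution and is bounded in
$L^1$. Conversely, every mild solution $\omega\in X$ with
$\omega(t)\weakto\alpha\delta_z$ satisfies \eqref{inteq}.
\end{lem}

\begin{proof}
Let $\omega\in X$. By \eqref{bilin}, \eqref{Sflux}, and
Proposition~\ref{prop:Stokes}, the right-hand side of \eqref{inteq} is bounded in
$L^1$ and continuous with values in $L^1_\perp\cap L^{4/3}(\R^2_+)$. A solution of
\eqref{inteq} thus has a representative with these properties, and
$\BS[\omega]=\BS_+[\omega]$ in $\R^2_+$ by Lemma~\ref{lem:BS}. Splitting the time
integral at $t_0$ and using the semigroup law, we obtain \eqref{mild}.

For the converse, we let $t_0\to0$ in \eqref{mild} along a sequence. The integral
term converges in $L^1$ to $\cS(\omega\,\BS[\omega])(t)$, by Lemma~\ref{lem:BS},
\eqref{Sbounds}, and \eqref{bilin}. The sequence $\omega(t_0)$ is bounded in $L^1$
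by the uniform boundedness principle. For fixed $x\in\R^2_+$, formula \eqref{Kdef}
and Lemma~\ref{lem:E} show that $\tau\mapsto K(x,\cdot,\tau)$ is continuous from
$(0,\infty)$ to $C_0(\R^2_+)$. Hence $S(t-t_0)\omega(t_0)$ converges pointwise to
$\alpha K(\cdot,z,t)=\alpha S(t)\delta_z$.
\end{proof}

On the linearized flux, the Stokes and heat evolutions are close for short times.

\begin{lem}\label{lem:wall}
For $\eta\in X$ and $p\in\{1,4/3\}$,
\begin{equation}\label{wall}
  \sup_{0<t<T}t^{1-1/p}\,\bigl\|(\cS-\cD)M\eta\,(t)\bigr\|_p \,\lesssim\,
  |\alpha|\,T^{1/4}\,\|\eta\|_X\,.
\end{equation}
\end{lem}

\begin{proof}
The operator $\cS-\cD$ has kernel $-\nabla_yE(x,y,t-s)$. Let
$\Sigma=\{y\in\R^2\,;\,y_2<1/2\}$. By \eqref{ELp},
\[
  \|(\cS-\cD)F(t)\|_p \,\lesssim\, \int_0^t
  \frac{T^{1/2}\,\|F(s)\|_1+\|F(s)\|_{L^1(\Sigma)}}{(t-s)^{3/2-1/p}}\dd s\,.
\]
Take $F=M\eta$. Since $\|\bar\omega\|_X\lesssim|\alpha|$, estimate \eqref{bilin}
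gives $\|F(s)\|_1\lesssim|\alpha|\,s^{-1/2}\|\eta\|_X$. Next we use
$|\bar u|\lesssim|\alpha|\,|y-z|^{-1}$ and $|\bar\omega|\lesssim|\alpha|\,|y-z|^{-2}$.
These majorants belong to $L^4(\Sigma)$ and $L^{4/3}(\Sigma)$ respectively, so
$\|F(s)\|_{L^1(\Sigma)}\lesssim|\alpha|\,s^{-1/4}\|\eta\|_X$. The numerator above is
therefore $\lesssim|\alpha|\,T^{1/4}s^{-1/2}\|\eta\|_X$, and \eqref{wall} follows.
\end{proof}

\subsection{The contraction argument}

We set $\omega=\bar\omega+\eta$ and $E_z(x,t)=E(x,z,t)$. Then
\[
  \alpha S(t)\delta_z \,=\, \bar\omega+\alpha E_z\,, \qquad
  \omega\,\BS[\omega] \,=\, \tfrac12M\bar\omega + M\eta + \eta\,\BS[\eta]\,.
\]
The field $M\bar\omega=2\bar u\,\bar\omega$ is divergence free, so
$\cD M\bar\omega=0$. Equation \eqref{inteq} is thus equivalent to
\begin{equation}\label{etaeq}
  (I+\cA)\eta \,=\, \Psi(\eta) \,:=\, \alpha E_z - (\cS-\cD)M\bigl(\eta
  +\tfrac12\bar\omega\bigr) - \cS\bigl(\eta\,\BS[\eta]\bigr)\,.
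\end{equation}
The first bound in \eqref{ELp} gives $\|E_z\|_X\lesssim T^{1/8}$. The other two
terms in $\Psi$ are estimated by \eqref{wall}, and by \eqref{Sflux} and
\eqref{bilin}. In view of Proposition~\ref{prop:inverse}, the map
$\Phi=(I+\cA)^{-1}\Psi$ therefore satisfies
\[
  \|\Phi(0)\|_X \,\le\, L\,T^{1/8}\,, \qquad
  \|\Phi(\eta)-\Phi(\eta')\|_X \,\le\, L\bigl(T^{1/4}+\|\eta\|_X+\|\eta'\|_X\bigr)
  \|\eta-\eta'\|_X\,,
\]
where $L=e^{C(1+\alpha^2)}$ for some absolute constant $C>0$. We choose
\[
  \epsilon \,=\, \frac1{8L}\,, \qquad T_0 \,=\, \Bigl(\frac{\epsilon}{2L}\Bigr)^8\,.
\]
For any $T\le T_0$ we have $\|\Phi(0)\|_X\le\epsilon/2$, and $\Phi$ is
$\frac12$-Lipschitz on the closed ball of radius $\epsilon$ in $X_T$. So
\eqref{etaeq} has exactly one solution $\eta$ in that ball, and
$\|\eta\|_{X_T}\le2L\,T^{1/8}$. For $T'<T$, the restriction of $\eta$ to $(0,T')$
solves \eqref{etaeq} in the corresponding ball of $X_{T'}$. By uniqueness,
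\begin{equation}\label{etabound}
  \|\eta\|_{X_{T'}} \,\le\, 2L\,(T')^{1/8}\,, \qquad 0<T'\le T\,.
\end{equation}

\subsection{Proof of assertions 1) and 2) in Theorem~\ref{thm:main}}

\noindent{\bf Existence.} By Lemma~\ref{lem:inteq}, the function
$\omega=\bar\omega+\eta$ is a mild solution that is bounded in $L^1$. By
\eqref{etabound} and continuity in time,
$\|\omega(t)-\bar\omega(t)\|_{4/3}\le2L\,t^{-1/8}$. This proves \eqref{main1}. To
check the initial condition, we write \eqref{inteq} as
\[
  \omega-\bar\omega-\alpha E_z \,=\, -\tfrac12(\cS-\cD)M\bar\omega
  - \cS\bigl(M\eta+\eta\,\BS[\eta]\bigr)\,.
\]
Applying \eqref{wall} and \eqref{Sflux} with $p=1$ on the interval $(0,2t)$,
together with \eqref{bilin} and \eqref{etabound}, we see that the right-hand side
is $O(t^{1/8})$ in $L^1$ as $t\to0$. Clearly $\bar\omega(t)\weakto\alpha\delta_z$.
Finally, Lemma~\ref{lem:E} gives
$|E_z(x,t)|\lesssim t^{-1/2}e^{-|x_2|/\sqrt t}(1+|x_1|)^{-2}$ for $t\le1$. So for
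any $\phi\in C_0(\R^2_+)$,
\[
  \int_{\R^2_+}|E_z(x,t)\,\phi(x)|\dd x \,\lesssim\, \int_{\R^2_+}
  \frac{e^{-x_2}\,|\phi(x_1,\sqrt t\,x_2)|}{(1+|x_1|)^2}\dd x
  \,\xrightarrow[t\to0]{}\, 0\,,
\]
because $\phi$ vanishes on the wall. Hence $\omega(t)\weakto\alpha\delta_z$.

\medskip\noindent{\bf Uniqueness.} Let $\omega'$ be a mild solution on $(0,T)$
that satisfies \eqref{main2} and the initial condition. For some $T'\in(0,T]$, the
function $\omega'-\bar\omega$ lies in the ball of radius $\epsilon$ in $X_{T'}$. It
solves \eqref{etaeq} by Lemma~\ref{lem:inteq}, so $\omega'=\omega$ on $(0,T')$.

Let $(0,t_1)$ be the largest such interval of coincidence, and suppose that
$t_1<T$. Then $\omega'(t_1)=\omega(t_1)$ by continuity. For $0<\tau<T-t_1$, let
$d(\tau)$ be the maximum of $\|\omega-\omega'\|_{4/3}$ on $[t_1,t_1+\tau]$. From
\eqref{mild} with $t_0=t_1$, \eqref{Sbounds}, and \eqref{HLS}, we get
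\[
  d(\tau) \,\lesssim\, \tau^{1/4}\,d(\tau)\max_{[t_1,t_1+\tau]}
  \bigl(\|\omega\|_{4/3}+\|\omega'\|_{4/3}\bigr)\,.
\]
Thus $d(\tau)=0$ for small $\tau$, which contradicts the choice of $t_1$. \QED

\section{Scale invariant bounds}\label{sec5}

It remains to prove \eqref{main3}. In this section the constants $C$ may depend on
$\alpha$. We know that the vorticity bound holds for $p=1$ and $p=4/3$, and hence
that $\|u(t)\|_4\le Ct^{-1/4}$. Assume that it holds for an exponent
$m\in[4/3,8]$, and define $r$ and $p$ by
\[
  \frac1r \,=\, \frac1m+\frac14\,, \qquad \frac1p \,=\, \frac1m-\frac18\,.
\]
Then $\|u(s)\omega(s)\|_r\le Cs^{-5/4+1/m}$. Using \eqref{mild} with $t_0=t/2$ and
the bounds \eqref{Sbounds}, we find
\[
  \|\omega(t)\|_p \,\le\, Ct^{-1+1/p}\,\|\omega(t/2)\|_1 + C\int_{t/2}^t
  \frac{s^{-5/4+1/m}}{(t-s)^{7/8}}\dd s \,\le\, Ct^{-1+1/p}\,.
\]
Starting from $m=4/3$ we reach $p=\infty$ in six steps, and interpolation covers
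all $p\in[1,\infty]$. The velocity bound for $q<\infty$ follows from
Lemma~\ref{lem:BS} and \eqref{HLS}. For $q=\infty$, we split the Biot--Savart
integral at $|x-y|=\sqrt t$ and obtain
$\|u(t)\|_\infty\lesssim t^{1/2}\|\omega(t)\|_\infty+t^{-1/2}\|\omega(t)\|_1\le
Ct^{-1/2}$. The proof of Theorem~\ref{thm:main} is complete. \QED

\appendix

\section{The no-slip condition and the semigroup law}\label{appA}

We check assertion 3) of Proposition~\ref{prop:Stokes} by Ukai's reduction to the
heat equation \cite{Ukai}, see also \cite[Appendix~A]{DG}. Let $H_t$ be the
Dirichlet heat semigroup on $(0,\infty)$, whose kernel is
$g_t(x_2-\sigma)-g_t(x_2+\sigma)$. Fix $k\neq0$, and let a hat denote the Fourier
transform in $x_1$ at frequency $k$. For a finite measure $\mu$ on $\R^2_+$ and
$\sigma\ge0$, we define
\[
  (J\mu)(\sigma) \,=\, \int_{\R^2_+}e^{-iky_1}\,\theta_y(\sigma)\dd\mu(y)\,, \qquad
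  \theta_y(\sigma) \,=\, e^{-|k|(y_2-\sigma)}\,\1_{\{\sigma<y_2\}}\,.
\]
Note that $(Jf)(0)=\widehat{\gamma[f]}$ for $f\in L^1(\R^2_+)$. Since
$\theta_y'=|k|\theta_y$ on $(0,y_2)$, an integration by parts gives
\[
  \bigl(|k|-\partial_2\bigr)H_t\theta_y \,=\, g_t(x_2-y_2)-g_t(x_2+y_2)
  +2\int_0^{y_2}g_t'(x_2+\sigma)\,\theta_y(\sigma)\dd\sigma\,.
\]
By \eqref{Kdef}, the right-hand side multiplied by $e^{-iky_1-tk^2}$ is
$\widehat K(\cdot,y,t)$. Hence
\[
  \widehat{S(t)\mu} \,=\, e^{-tk^2}\bigl(|k|-\partial_2\bigr)H_tJ\mu\,,
  \qquad\text{and}\qquad JS(t)\mu \,=\, e^{-tk^2}H_tJ\mu\,,
\]
where the second identity is obtained by integrating the first one against
$e^{-|k|(x_2-\sigma)}$ over $x_2>\sigma$. At $\sigma=0$, the second identity shows
that $\gamma[S(t)\mu]=0$. Inserting it into the first one, we get
$S(t)S(s)\mu=S(t+s)\mu$. Finally, if $F\in C_c^\infty(\R^2_+)^2$, then
$S(t)\div F$ is the image of the function $\div F$ under $S(t)$. Both properties
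thus hold for such $F$, and they extend to all $F\in L^1$ by density and
\eqref{Sbounds}.

\end{document}
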